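\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand\RR{\mathbb{R}}
\newcommand\Sp{\mathbb{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

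\title[Distribution and equidistribution of phase shifts]{Distribution and equidistribution of phase shifts: arbitrary compactly supported potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be any smooth, compactly supported potential on $\RR^d$, $d\ge2$, and let $E>0$ be any energy. We find the leading order distribution of the eigenvalues of the scattering matrix of $h^2\Delta+V-E$, as $h\to0$ outside a set of measure $O(h^\infty)$. No symmetry, nontrapping or aperiodicity is assumed. The eigenvalues equidistribute exactly when the distribution of the classical action over the periodic points of the scattering map has Fourier transform tending to zero.

The exceptional set is empty if the closed trajectories have measure zero. For generic $V$ the closed trajectories and the periodic points both have measure zero; the latter was conjectured by Gell-Redman, Hassell and Zelditch. An example shows that the exceptional set cannot be removed in general, even if the periodic points have measure zero.
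\end{abstract}

\maketitle

\section{Introduction}

Our subject is the spectrum of the scattering matrix of
\[
H_{V,h}=h^2\Delta+V-E
\]
on $\RR^d$, $d\ge2$. Here $\Delta$ is the positive Laplacian, $V\in C_c^\infty(\RR^d)$ is real, and $E>0$. A solution of $H_{V,h}u=0$ of the form
\[
u=r^{-(d-1)/2}\big(e^{-i\sqrt Er/h}q_{\rm in}(\omega)+e^{i\sqrt Er/h}q_{\rm out}(-\omega)\big)+O(r^{-(d+1)/2})
\]
is determined by $q_{\rm in}$, and the scattering matrix $S_h$ sends $q_{\rm in}$ to $e^{i\pi(d-1)/2}q_{\rm out}$. It is unitary on $L^2(\Sp^{d-1})$, and $S_h-1$ is of trace class. We record its eigenvalues $e^{i\beta_{n,h}}$, with multiplicity, in the measure
\[
\mu_h=(2\pi h/\sqrt E)^{d-1}\sum_n\delta_{e^{i\beta_{n,h}}}.
\]

The answer is expressed through the flow of $p=|\xi|^2+V$ at energy $E$. Write an oriented line as $\rho=(\omega,\eta)\in T^*\Sp^{d-1}$, with direction $\omega$ and impact parameter $\eta\in\omega^\perp$. Let $\Vol$ be the measure $d\rho=d\omega\,d\eta$, and let $\cI$ be the set of lines that meet $\supp V$. For almost every $\rho$, the trajectory $x(t)$ arriving along $\rho$ leaves along a line $\kappa(\rho)$. Its \emph{action} is
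\[
\tau_1(\rho)=\int_{\RR}x(t)\cdot\nabla V(x(t))\,dt .
\]
Let $\cP_q$ be the set of points of $\cI$ of least period $q$ under the \emph{scattering map} $\kappa$, and let $\cP=\bigcup_q\cP_q$. On $\cP_q$ put $\tau=\sum_{j<q}\tau_1\circ\kappa^j$. Almost every $\rho\in\cP$ also has a Maslov sign $\varepsilon(\rho)=\pm1$, defined in Lemma~\ref{lem:sign}. The classical counterpart of $\mu_h$ is the following measure on the unit circle, of mass $\Vol(\cI)$:
\begin{equation}\label{eq:nu}
\nu_h=\Vol(\cI\setminus\cP)\,\frac{d\phi}{2\pi}+\sum_{q\ge1}\frac1q\int_{\cP_q}\ \sum_{z^q=\varepsilon(\rho)e^{i\tau(\rho)/h}}\delta_z\ d\rho .
\end{equation}
We say that the phase shifts \emph{equidistribute} if
\[
\mu_h\{e^{i\phi}:\phi_0\le\phi\le\phi_1\}\to\Vol(\cI)\,\frac{\phi_1-\phi_0}{2\pi}\qquad\text{whenever }0<\phi_0<\phi_1<2\pi .
\]

Two dynamical conditions will appear. The first is the diversion hypothesis of \cite{GHZ,I1}:
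\begin{equation}\label{D}\tag{D}
\Vol(\cP)=0 .
\end{equation}
The second concerns trapped trajectories:
\begin{equation}\label{C}\tag{C}
\begin{gathered}
\text{for almost all $(x,\omega)\in\{V<E\}\times\Sp^{d-1}$,}\\
\text{the trajectory through $(x,\sqrt{E-V(x)}\,\omega)$ is not closed.}
\end{gathered}
\end{equation}
Our main results follow. The first two hold for every $V$ and every $E$, critical values included.

\begin{theorem}\label{thm:main}
There is a set $\cH\subset(0,1)$ with $|\cH\cap(0,h)|=O(h^\infty)$ such that, for every continuous function $g$ on the unit circle,
\[
\la\mu_h-\nu_h,(z-1)g\ra\to0\qquad\text{as }h\to0,\ h\notin\cH .
\]
If \eqref{C} holds, one can take $\cH=\emptyset$.
\end{theorem}

\begin{theorem}\label{thm:iff}
The phase shifts equidistribute as $h\to0$, $h\notin\cH$, if and only if
\begin{equation}\label{R}
\int_{\cP}e^{i\lambda\tau(\rho)}\,d\rho\to0\qquad\text{as }\lambda\to\infty .
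\end{equation}
\end{theorem}

For a bounded open set $\Omega$, let $\cV_\Omega$ be the Fr\'echet space of real smooth functions on $\RR^d$ that vanish outside $\Omega$.

\begin{theorem}\label{thm:generic}
Fix $E>0$ and a smoothly bounded $\Omega$. For $V$ in a residual subset of $\cV_\Omega$, both \eqref{D} and \eqref{C} hold. For these $V$ the phase shifts equidistribute as $h\to0$, with no exceptional set.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $d=2$ and $E=1$. There are a potential $V\le0$ satisfying \eqref{D}, a constant $c_0>0$ and a sequence $h_j\to0$ such that $S_{h_j}$ has at least $c_0/h_j$ eigenvalues within distance $1/j$ of $-1$. In particular, the set $\cH$ cannot be omitted from Theorems~\ref{thm:main} and~\ref{thm:iff}.
\end{theorem}

For a central potential, $\kappa$ rotates each line, in its plane through the origin, by the scattering angle $\Sigma(|\eta|)$. Thus $\cP$ is, up to a null set, the part of $\cI$ where $\Sigma\in2\pi\mathbb Q$. We obtain the exact condition for the conclusion of \cite[Theorem 1.2]{DGHH}.

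\begin{corollary}\label{cor:central}
Let $V\not\equiv0$ be central, and let $R$ be the radius of the convex hull of its support. Let $N(\phi_0,\phi_1)$ count, with multiplicity, the eigenvalues of $S_h$ with argument in $[\phi_0,\phi_1]$ on spherical harmonics of degree $l\le R\sqrt E/h$. Then
\[
\sup_{0\le\phi_0<\phi_1\le2\pi}\Big|\frac{N(\phi_0,\phi_1)}{2(R\sqrt E/h)^{d-1}/(d-1)!}-\frac{\phi_1-\phi_0}{2\pi}\Big|\to0\qquad\text{as }h\to0,\ h\notin\cH,
\]
if and only if \eqref{R} holds.
\end{corollary}

\begin{remark}
Condition \eqref{R} is strictly weaker than \eqref{D}, but it can fail. Both phenomena occur for nontrapping central potentials; see Proposition~\ref{prop:central}. The question whether equidistribution can fail was raised in \cite[Section 5]{DGHH}.
\end{remark}

Equidistribution was first proved by Datchev, Gell-Redman, Hassell and Humphries \cite{DGHH}. They treated central potentials that are nontrapping in the region accessible from infinity, and for which $\Sigma'$ has finitely many zeros. Gell-Redman, Hassell and Zelditch \cite{GHZ} removed the symmetry, assuming nontrapping and \eqref{D}, and conjectured that \eqref{D} is generic. Their use of the traces of $S_h^k$ goes back to Zelditch \cite{Z}, and we use these traces too. Decaying potentials and convex obstacles are treated in \cite{GH,GI}.

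The most general earlier statement known to us is that of Ingremeau \cite[Theorem 1]{I1}, which also allows metric perturbations. It asserts equidistribution, with no exceptional set, under \eqref{D} and the assumption that the captured rays have measure zero. The potential in Theorem~\ref{thm:counter} satisfies both assumptions, so that statement needs to be amended; for potentials, Theorem~\ref{thm:iff} does this. The proof in \cite{I1} uses Alexandrova's theorem \cite{A} that $S_h$ is a Fourier integral operator near nontrapped rays. In \cite{A} this is proved under a polynomial bound on the resolvent, which can fail near resonances. The effect of shape resonances on the spectrum of $S_h$ is studied by Nakamura and Pushnitski \cite{NP}.

Several ideas come from elsewhere. The second term of \eqref{eq:nu} is analogous to the oscillating term in Weyl asymptotics when closed orbits have positive measure \cite{SV,PP}. Our treatment of wave packets on the sphere follows Ingremeau's work on the nontrapping case \cite{I2}. That trapping costs only a power of $h$ for most $h$ is the theme of Lafontaine, Spence and Wunsch \cite{LSW}. Lemma~\ref{lem:rank}(ii) is a version, valid at critical energies, of the upper bounds of \cite{DG,PR}. Generic nondegeneracy of closed orbits, a property stronger than \eqref{C}, is proved by Bernard \cite{Be}.

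\begin{remark}
We obtain no rate of convergence, and we do not know whether $\cH$ is ever needed for a central potential. The hypotheses of \cite{DGHH} allow a well hidden behind a barrier. If \eqref{C} fails in that well, Corollary~\ref{cor:central} gives the conclusion of \cite[Theorem 1.2]{DGHH} only off $\cH$. The proof in \cite{DGHH} rests on an $O(h)$ approximation of each eigenvalue that does not see the well, and this cannot hold for all $h$. Indeed, for $d=2$, $E=1$ and $l=0$, counting zeros of the radial solution shows that a continuous branch of the phase satisfies $h\beta\to2\int_0^R((1-V)_+^{1/2}-1)\,dr$, which depends on the well.
\end{remark}

\noindent\textbf{Reduction to $E=1$:} Replacing $(h,V,E)$ by $(h/\sqrt E,V/E,1)$ changes none of $S_h$, $\mu_h$, $\kappa$ and $\tau/h$. From now on $E=1$.

\section{Dynamics}

Let $B=\{|x|\le R\}$ contain $\supp V$. Let $\Phi^t$ and $\Phi_0^t$ be the flows of $p$ and $p_0=|\xi|^2$. A trajectory that leaves $B$ never returns.

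\begin{lemma}
Every iterate of $\kappa$ is defined and symplectic on an open set of full measure.
\end{lemma}

\begin{proof}
Remove the equilibria from $\{p=1\}$. What remains is a smooth invariant hypersurface that contains every trajectory arriving from infinity. Its Liouville measure gives no mass to $\{\xi=0\}$, and equals $\frac12(1-V)^{(d-2)/2}dx\,d\omega$ elsewhere. Since $d\ge2$, the part over $B$ has finite measure, even when $1$ is a critical value. A set of captured rays of positive volume would sweep out a set of infinite measure over $B$. Hence almost every ray escapes. The escaping rays form an open set, on which $\kappa$ is injective and symplectic. The claim for iterates follows.
\end{proof}

For $\rho=(\omega,\eta)$ let $z(\rho)\in T^*\RR^d$ be the point $x=\eta$, $\xi=\omega$. If $\kappa(\rho)$ is defined, choose $t_-,t,t_+$ so that
\begin{equation}\label{eq:path}
z_-=\Phi_0^{-t_-}z(\rho),\qquad z_+=\Phi^tz_-=\Phi_0^{t_+}z(\kappa\rho),
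\end{equation}
and so that the backward ray from $z_-$ and the forward ray from $z_+$ miss $B$. Since $x\cdot\xi=0$ at $z(\rho)$ and at $z(\kappa\rho)$, along the broken path between them we have
\begin{equation}\label{eq:action}
\int\xi\cdot dx=-\int x\cdot d\xi=\tau_1(\rho).
\end{equation}
The linearized flows along this path join the identity to the differential of $\Phi_0^{-t_+}\Phi^t\Phi_0^{-t_-}$. They therefore determine a metaplectic operator $M_\rho$ on the Schwartz space $\cS(\RR^d)$. It does not depend on the choice of times, and $M_\rho=1$ for $\rho\notin\cI$.

We will often use the fact that a smooth map vanishes to infinite order at almost every point of its zero set. In particular $d\kappa^q=1$ almost everywhere on $\cP_q$. A hat denotes the unitary Fourier transform.

\begin{lemma}\label{lem:sign}
Let $\rho=(\omega,\eta)\in\cP_q$ with $d\kappa^q(\rho)=1$, and let $M=M_{\kappa^{q-1}\rho}\cdots M_\rho$. There is $\varepsilon(\rho)=\pm1$ such that $\widehat{Ma}=\varepsilon(\rho)\hat a$ on $\omega^\perp$ for all $a\in\cS$.
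\end{lemma}

\begin{proof}
Use linear symplectic coordinates $(y,\zeta)$ with $\omega$ as first axis, and let $m$ be the matrix underlying $M$. It is the differential of a symplectic map that preserves $p_0$. So it preserves $\zeta_1$ and $\partial_{y_1}$, and on $\{\zeta_1=0\}/\RR\partial_{y_1}$ it induces $d\kappa^q=1$. Such a matrix is the time one flow of $\zeta_1\ell$, for a linear form $\ell$ in $(y',\zeta',\zeta_1)$. Hence $M=\pm\exp(-iD_1\ell(y',D))$. After a Fourier transform in $y_1$, the exponential acts separately for each $\zeta_1$, and it is the identity for $\zeta_1=0$.
\end{proof}

By continuity of $M$, the sign is locally constant on the set where it is defined.

\section{Asymptotics for $S_h$ on wave packets}

Put $P=h^2\Delta+V$, $\cR_V^\pm=(P-1\mp i0)^{-1}$ and $U(t)=e^{-it(P-1)/h}$. A subscript $0$ refers to $V=0$. Let
\[
\cF\psi(\theta)=2^{-1/2}(2\pi h)^{-d/2}\int e^{-ix\cdot\theta/h}\psi(x)\,dx\quad(\theta\in\Sp^{d-1}),\qquad \cE_V=(1-\cR_V^+V)\cF^*.
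\]
We conjugate $S_h$ by the antipodal map and call the result $S$ or $S_V$. The standard identities of stationary scattering theory \cite{Y} are $S_0=1$ and
\begin{gather}
\cR_V^+-\cR_V^-=2\pi i\,\cE_V\cE_V^*,\label{eq:stone}\\
\cE_{V+W}=\cE_V-\cR_V^+W\cE_{V+W},\qquad S_{V+W}=S_V(1-2\pi i\,\cE_V^*W\cE_{V+W}).\label{eq:two}
\end{gather}
We also use Burq's exterior estimate \cite{Bu}; see \cite{Da,Sh} for short proofs. It holds for every $V\in C_c^\infty$: if $r_1>R$ is large enough and $r_2>r_1$, then
\begin{equation}\label{eq:burq}
\|1_{r_1\le|x|\le r_2}\,\cR_V^\pm\,1_{r_1\le|x|\le r_2}\|\le C/h .
\end{equation}

The effect of trapping is carried by the compact operator
\[
K=1_B\,\cE_VS^{-1}:L^2(\Sp^{d-1})\to L^2(B),
\]
which can be exponentially large. Let $\Pi_N$ be the spectral projection of $K^*K$ for $(h^{-2N},\infty)$. Thus
\begin{equation}\label{eq:Pi}
\|(1-\Pi_N)K^*\|\le h^{-N}.
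\end{equation}
We show that $S$ follows the classical dynamics modulo the range of $\Pi_N$, and that this range is small.

For $z=(x_0,\xi_0)$ and $a\in\cS$ put
\[
\varphi_{z,a}(x)=h^{-d/4}e^{i\xi_0\cdot(x-x_0)/h}a\big((x-x_0)/\sqrt h\big).
\]
We recall the propagation theorem for these states; see \cite{CR}. Let $z$ and $t$ be bounded and let $a$ be bounded in $\cS$. Then
\begin{equation}\label{eq:packet}
U(t)\varphi_{z,a}=e^{\frac ih\int_0^t(\xi\cdot\dot x+1-p)}\varphi_{\Phi^tz,a_t},\qquad a_t=M(t)a+O(h^{1/2})\ \text{ in }\cS,
\end{equation}
where $M(t)$ is the metaplectic lift of the linearized flow. Indeed, $i\partial_ta_t=(\Delta+V_h)a_t$ with
\[
V_h(t,y)=h^{-1}\big(V(x_t+\sqrt hy)-V(x_t)-\sqrt h\,y\cdot\nabla V(x_t)\big).
\]
The derivatives of $V_h$ of order at least two are uniformly bounded, and weighted energy estimates give \eqref{eq:packet}.

For $\rho=(\omega,\eta)$ define a wave packet on the sphere by
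\[
e_{\rho,a}(\theta)=\sqrt2\,h^{1/4}\cF\varphi_{z(\rho),a}(\theta)=h^{-(d-1)/4}e^{-i\eta\cdot\theta/h}\,\hat a\big((\theta-\omega)/\sqrt h\big).
\]
For $a,b$ bounded in $\cS$, rescaling and nonstationary phase give
\begin{equation}\label{eq:overlap}
\la e_{\rho,a},e_{\rho,b}\ra=\int_{\omega^\perp}\hat a\,\overline{\hat b}+o(1),\qquad \la e_{\rho,a},e_{\rho',b}\ra=o(1)\ \text{ if }\rho\ne\rho'.
\end{equation}

\begin{proposition}\label{prop:packet}
Suppose that $\kappa(\rho)$ is defined and that $a=a(h)$ is bounded in $\cS$. Then
\[
Se_{\rho,a}=e^{i\tau_1(\rho)/h}e_{\kappa\rho,a'}+K^*r,
\]
where $a'=M_\rho a+O(h^{1/2})$ in $\cS$ and $\|r\|_{L^2(B)}=O(h^\infty)$.
\end{proposition}

\begin{proof}
Let $u=\cE_VS^{-1}g$. By \eqref{eq:stone} and \eqref{eq:two},
\[
u=\cF^*S^{-1}g-\cR_0^+Vu=\cF^*g-\cR_0^-Vu .
\]
Since $(P-1)u=0$, we have $\la\psi,u\ra=\la U(t)\psi,u\ra$ for $\psi\in\cS$. Insert the first expression for $u$ on the left and the second on the right. As $g$ is arbitrary,
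\begin{equation}\label{eq:key}
S\cF\psi=\cF U(t)\psi+K^*V\big(\cR_0^-\psi-\cR_0^+U(t)\psi\big).
\end{equation}
Take the times from \eqref{eq:path}, and $\psi=U_0(-t_-)\varphi_{z(\rho),a}$. Since $\cF U_0(s)=\cF$ for all $s$, \eqref{eq:packet} and \eqref{eq:action} give
\[
\cF\psi=\cF\varphi_{z(\rho),a},\qquad \cF U(t)\psi=\cF U_0(-t_+)U(t)\psi=e^{i\tau_1(\rho)/h}\cF\varphi_{z(\kappa\rho),a'} .
\]
Now $\psi$ is a wave packet at $z_-$. Cutting it off in frequency near $\omega$ makes an error $O(h^\infty)$ in $\cS$, and $V\cR_0^-$ is polynomially bounded there. For the remaining part use $\cR_0^-=-\frac ih\int_0^\infty U_0(-s)\,ds$. The backward ray from $z_-$ misses $B$, so by nonstationary phase the integrand is $O((h/\la s\ra)^\infty)$ on $B$. Hence $V\cR_0^-\psi=O(h^\infty)$. In the same way $V\cR_0^+U(t)\psi=O(h^\infty)$.
\end{proof}

\begin{lemma}\label{lem:rank}
\textup{(i)} For $N\ge d+2$, the set $\cH_N=\{h:\Pi_N\ne0\}$ satisfies $|\cH_N\cap(0,h)|=O(h^{N-1-d})$.

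\textup{(ii)} If \eqref{C} holds, then $\rank\Pi_2=o(h^{1-d})$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\{|x|<r_2\})$ equal $1$ near $\{|x|\le r_1\}$. Let $Z$ consist of the functions $\chi u$, where $u=\cE_VS^{-1}g$ and $g$ is in the range of $\Pi_N$. For these $\|\chi u\|\ge h^{-N}\|g\|$, so $\dim Z=\rank\Pi_N$. By \eqref{eq:stone} and \eqref{eq:burq}, $\|u\|_{L^2(r_1\le|x|\le r_2)}\le Ch^{-1/2}\|g\|$. Interior regularity gives $\|[P,\chi]u\|\le Ch^{1/2}\|g\|$. Hence, for small $h$,
\begin{equation}\label{eq:quasi}
\|(P-1)v\|\le h^N\|v\|\qquad\text{for all }v\in Z.
\end{equation}

(i) If $Z\ne0$, one of the Dirichlet eigenvalues $\lambda_j(h)$ of $P$ in $\{|x|<r_2\}$ is within $h^N$ of $1$. By min-max and Poincar\'e's inequality, $\lambda_j(h')-\lambda_j(h)\ge c(h'^2-h^2)$ for $h'>h$. On $[h_0/2,h_0]$ only $O(h_0^{-d})$ of the $\lambda_j$ take values below $2$. Each of them is within $h_0^N$ of $1$ on a set of measure $O(h_0^{N-1})$. Now sum over dyadic intervals.

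(ii) Let $N=2$ and let $\gamma$ be the orthogonal projection onto $Z$. Fix $a\in C_c^\infty$ with $\|a\|=1$, and write $\varphi_z=\varphi_{z,a}$, $z=(x,\xi)$. Then $\dim Z=(2\pi h)^{-d}\int\|\gamma\varphi_z\|^2dz$, and the integrand vanishes for large $|x|$. By \eqref{eq:quasi}, $\|h\nabla v\|\le C\|v\|$ on $Z$, so inserting a factor $|\xi|^2$ gives at most $C\dim Z$. By Chebyshev's inequality, for a large $C_1$,
\begin{equation}\label{eq:dimZ}
\dim Z\le2(2\pi h)^{-d}\int_{|z|\le C_1}\|\gamma\varphi_z\|^2\,dz .
\end{equation}
By \eqref{eq:quasi}, $\|\gamma(P-1)\|\le h^2$, and so $\|\gamma(U(t)-1)\|\le|t|h$. Comparing $\varphi$ with $T^{-1}\int_0^TU(t)\varphi\,dt$ gives
\begin{equation}\label{eq:avg}
\|\gamma\varphi\|^2\le\frac2T\int_{-T}^T|\la U(t)\varphi,\varphi\ra|\,dt+2T^2h^2\|\varphi\|^2 .
\end{equation}
For $\varphi=\varphi_{z,b}$ with $b$ bounded in $\cS$, \eqref{eq:packet} bounds the integrand by $C_T(1+|\Phi^tz-z|^2/h)^{-1}$. There is $t_0>0$ such that $|\Phi^tz-z|\ge\frac12|t|\,|dp(z)|$ for $|t|\le t_0$. Taking $T=t_0$ we get
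\[
\|\gamma\varphi_{z,b}\|^2\le Ch/\sigma,\qquad\sigma=\sqrt h\,\big(|\nabla V(x)|+|\xi|+\sqrt h\big).
\]
Moreover $(P-p(z))\varphi_z=\sigma\varphi_{z,b}$ for some $b$ bounded in $\cS$. Hence $|p(z)-1|\,\|\gamma\varphi_z\|\le h^2+C\sqrt{h\sigma}$. The two bounds together give
\[
\|\gamma\varphi_z\|^2\le Ch\,\frac{\sigma}{\sigma^2+(p(z)-1)^2}.
\]
Put $\sigma_0=\sqrt h\,(|\nabla V|+(1-V)_+^{1/2}+\sqrt h)$, and write $\xi=|\xi|\omega$ with $|\xi|^2=1-V(x)+\sigma_0y$. Since $d\ge2$, \eqref{eq:dimZ} becomes
\[
h^{d-1}\dim Z\le C\int g_h\,dx\,d\omega\,dy,\qquad g_h=h^{-1}\sigma_0\|\gamma\varphi_z\|^2,
\]
where $g_h=0$ if $(x,\omega,y)$ does not correspond to a point with $|z|\le C_1$. We have $|\sigma/\sigma_0-1|\le|y|^{1/2}$, and so $g_h\le C\la y\ra^{-3/2}$. It therefore suffices to show that $g_h\to0$ almost everywhere.

If $V(x)>1$, then $g_h=0$ for small $h$.

If $V(x)<1$, then $z\to(x,\sqrt{1-V(x)}\,\omega)$, and by \eqref{C} we may assume that this point is not periodic. For every $T>t_0$, \eqref{eq:avg} gives $\|\gamma\varphi_z\|^2\le C\sqrt h/T+C_Th$, with $C$ independent of $T$. Thus $\limsup g_h\le C/T$.

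If $V(x)=1$, we may assume that $V-1$ vanishes to infinite order at $x$, and that $y>0$. Then $\sigma_0=h$, and $\varphi_z=\varphi_{(x,0),b}$ with $b(w)=e^{i\sqrt y\,\omega\cdot w}a(w)$. By \eqref{eq:packet} and \eqref{eq:avg},
\[
\limsup g_h\le\frac2T\int_{-T}^T|\la e^{-it\Delta}b,b\ra|\,dt,
\]
which tends to $0$ as $T\to\infty$.
\end{proof}

\section{Equidistribution}

\begin{proposition}\label{prop:trace}
Fix $N$, and let $h\to0$ along a set on which $\rank\Pi_N=o(h^{1-d})$. Then
\[
\limsup\,\la\mu_h,|z-1|\ra\le2\Vol\{|\eta|\le R+1\},\qquad\la\mu_h-\nu_h,z^k-1\ra\to0\quad(k\in\mathbb Z).
\]
\end{proposition}

\begin{proof}
Write $\Pi=\Pi_N$. Fix $a$ with $\hat a\in C_c^\infty$ radial and $\int_{\omega^\perp}|\hat a|^2=1$, and let $e_\rho=e_{\rho,a}$. Fourier inversion in $\eta$ gives
\begin{equation}\label{eq:res}
\int\la\,\cdot\,,e_\rho\ra\,e_\rho\,d\rho=c_h(2\pi h)^{d-1}\,\mathrm{Id},\qquad c_h=h^{-\frac{d-1}2}\int\Big|\hat a\Big(\frac{\theta-\omega}{\sqrt h}\Big)\Big|^2\frac{d\omega}{\theta\cdot\omega}\to1 .
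\end{equation}
In particular, for any uniformly bounded family of operators $A$,
\begin{equation}\label{eq:small}
\int\|\Pi Ae_\rho\|^2\,d\rho\le Ch^{d-1}\rank\Pi\to0 .
\end{equation}
Formula \eqref{eq:two} with $W=-V$ reads
\begin{equation}\label{eq:S-1}
1-S=2\pi i\,K^*V\cF^* .
\end{equation}
For $|\eta|\ge R+1$, each integration by parts in $\theta$ gains a factor $\sqrt h/|\eta|$ in $V\cF^*e_\rho$. So by \eqref{eq:Pi},
\begin{equation}\label{eq:tail}
\|(1-\Pi)(S-1)e_\rho\|=O\big((h/|\eta|)^\infty\big)\qquad\text{for }|\eta|\ge R+1 .
\end{equation}
The trace norm of $\Pi(S-1)$ is at most $2\rank\Pi$. Estimating that of $(1-\Pi)(S-1)$ by \eqref{eq:res} and \eqref{eq:tail} proves the first claim.

For the second we may take $k\ge1$. By \eqref{eq:res},
\[
c_h\la\mu_h,z^k-1\ra=\int\la(S^k-1)e_\rho,e_\rho\ra\,d\rho .
\]
Write $S^k-1=\sum_{j<k}S^j(S-1)$. Then \eqref{eq:small}, \eqref{eq:tail} and the Cauchy--Schwarz inequality show that the region $|\eta|\ge R+1$ contributes $o(1)$.

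Now fix $\rho$ in the domain of $\kappa^k$. The term $K^*r$ in Proposition~\ref{prop:packet} is bounded, being a difference of bounded vectors. By \eqref{eq:Pi} it lies within $O(h^\infty)$ of the range of $\Pi$. Iterating the proposition, we find bounded vectors $d_j$ such that
\[
S^ke_\rho=e^{\frac ih\sum_{j<k}\tau_1(\kappa^j\rho)}e_{\kappa^k\rho,a_k}+\sum_{j<k}S^j\Pi d_j+O(h^\infty),\qquad a_k=M_{\kappa^{k-1}\rho}\cdots M_\rho a+o(1).
\]
Define $F_h(\rho)$ to be $1$ outside $\cI$, to be $(\varepsilon e^{i\tau/h})^{k/q}$ on $\cP_q$ when $q$ divides $k$, and to be $0$ elsewhere. By \eqref{eq:overlap} and Lemma~\ref{lem:sign}, for almost every $\rho$,
\[
|\la S^ke_\rho,e_\rho\ra-F_h(\rho)|\le o(1)+C(\rho)\sum_{j<k}\|\Pi S^{-j}e_\rho\| .
\]
The left side is uniformly bounded. By \eqref{eq:small} it tends to $0$ in measure on $\{|\eta|\le R+1\}$. Hence
\[
\la\mu_h,z^k-1\ra=\int_\cI(F_h-1)\,d\rho+o(1)=\la\nu_h,z^k-1\ra+o(1).\qedhere
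\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g$ is a trigonometric polynomial, then $(z-1)g$ is a combination of the functions $z^k-1$. A uniform bound on $\la\mu_h,|z-1|\ra$ extends convergence from these $g$ to all continuous $g$. Under \eqref{C}, Lemma~\ref{lem:rank}(ii) and Proposition~\ref{prop:trace} thus prove the theorem with $\cH=\emptyset$.

In general, Proposition~\ref{prop:trace} applies off each $\cH_N$, $N\ge d+2$. Choose a decreasing sequence $h_N\le N^{-2}$ such that, for $h<h_N$ and $h\notin\cH_N$,
\[
\la\mu_h,|z-1|\ra\le2\Vol\{|\eta|\le R+1\}+1,\qquad\max_{|k|\le N}|\la\mu_h-\nu_h,z^k-1\ra|\le1/N .
\]
Put $\cH=\bigcup_N\cH_N\cap[h_{N+1},h_N)$. The sets $\cH_N$ decrease, so $\cH\cap(0,h_N)\subset\cH_N$ for each $N$. Lemma~\ref{lem:rank}(i) completes the proof.
\end{proof}

A finite measure on $\RR$ is a \emph{Rajchman measure} if its Fourier transform tends to zero at infinity. The product of a Rajchman measure $m$ and a bounded Borel function is again one, because trigonometric polynomials are dense in $L^1(|m|)$. Condition \eqref{R} says that $\tau_*(d\rho|_\cP)$ is a Rajchman measure.

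\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The mass of $\nu_h$ is always $\Vol(\cI)$. So by Theorem~\ref{thm:main}, equidistribution off $\cH$ is equivalent to weak convergence of $\nu_h$ to $\Vol(\cI)\,d\phi/2\pi$ on the whole circle, off $\cH$. For $k\ge1$,
\[
\la\nu_h,z^k\ra=\int e^{is/h}\,d\sigma_k(s),\qquad\sigma_k=\sum_{q\mid k}(k\tau/q)_*\big(\varepsilon^{k/q}\,d\rho|_{\cP_q}\big).
\]
This is a uniformly continuous function of $1/h$, and $\{1/h:h\in\cH\}$ has finite measure. Hence equidistribution off $\cH$ holds if and only if every $\sigma_k$ is a Rajchman measure. By the remark above, \eqref{R} implies this.

Conversely, suppose that every $\sigma_k$ is a Rajchman measure, and fix $q$ and $\delta>0$. Choose $q_0\ge q$ with $\sum_{q'>q_0}\Vol(\cP_{q'})<\delta$, and let $k=2\,q_0!$. The terms of $\sigma_k$ with period at most $q_0$ are positive. So $\sigma_k=\sigma^+-\sigma^-$, where $\sigma^\pm\ge0$, the mass of $\sigma^-$ is less than $\delta$, and $\sigma^+\ge m:=(k\tau/q)_*(d\rho|_{\cP_q})$. Write $m=g\sigma^+=g\sigma_k+g\sigma^-$ with $0\le g\le1$. It follows that $\limsup_{\lambda\to\infty}|\int_{\cP_q}e^{i\lambda\tau}d\rho|\le\delta$. Let $\delta\to0$ and sum over $q$.
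\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:central}]
Here $\cI=\{|\eta|\le R\}$, and $\Vol(\cI)=2(2\pi R)^{d-1}/(d-1)!$. Let $\mu_h'$ be the part of $\mu_h$ coming from degrees $l\le R/h$. Its mass tends to $\Vol(\cI)$.

Fix $\delta>0$. For a normalized spherical harmonic $Y$ of degree $l\ge(R+\delta)/h$, the Bessel function bounds in \cite[Chapter 9]{AS} give $\|V\cF^*Y\|\le Ce^{-cl}$. Off $\cH$ we have $\rank\Pi_N=o(h^{1-d})$ for some $N\le h^{-1/2}$. By \eqref{eq:Pi} and \eqref{eq:S-1}, the squared Hilbert--Schmidt norm of $S-1$ on these degrees is $o(h^{1-d})$. The degrees between $R/h$ and $(R+\delta)/h$ contribute $O(\delta h^{1-d})$ eigenvalues. Thus $\mu_h-\mu_h'\to0$ away from $1$.

So equidistribution is equivalent to weak convergence of $\mu_h'$ to $\Vol(\cI)\,d\phi/2\pi$ on the circle. Since the limit has no atoms, this is equivalent to uniform convergence on arcs. Now apply Theorem~\ref{thm:iff}.
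\end{proof}

\section{Examples of potentials that satisfy the dynamical conditions}

By the \emph{orbit} of $\rho\in\cP_q$ we mean the union in $\RR^d$ of the $q$ trajectories arriving along $\rho,\dots,\kappa^{q-1}\rho$.

\begin{proposition}\label{prop:generic}
Let $V_1\in C_c^\infty(\RR^d)$, and let $\Omega$ be bounded and open. For $W$ in a residual subset of $\cV_\Omega$, the potential $V=V_1+W$ has the following properties.

\textup{(i)} The points of $\cP$ whose orbit meets $\Omega$ form a null set.

\textup{(ii)} The closed trajectories that meet $\Omega$ form a null set, in the sense of \eqref{C}.
\end{proposition}

\begin{proof}
Exhaust $\Omega$ by compact sets $\Omega_n$. In (i), consider the points of period at most $n$ whose orbit meets $\Omega_n$, and whose trajectories each spend time at most $n$ in a fixed large open ball. In (ii), consider the $(x,\omega)$ with $V(x)\le1-1/n$ whose trajectory meets $\Omega_n$ and has a period in $[1/n,n]$. These conditions are closed jointly in $W$ and the point, and they confine the point to a compact set. The measures of the resulting sets are therefore upper semicontinuous in $W$. Hence (i) and (ii) define a $G_\delta$ set, and it remains to prove density.

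Let $(W_i)$ be a sequence containing a dense subset of $C_c^\infty(D)$ for each rational ball $D\Subset\Omega$. Put $V_s=V_1+W+\sum_is_iW_i$. The $s_i$ are independent and uniformly distributed in intervals about $0$, so short that the sum converges in $\cV_\Omega$ and is as small as we please. We show that (i) and (ii) hold for almost every $s$.

In case (i) let $\Psi=\kappa^q$. In case (ii), every closed trajectory crosses some hyperplane $\{x_k=c\}$, $c\in\mathbb Q$, transversally. It suffices to show that the crossings form a null set in the remaining coordinates $\rho=(x',\xi')$, for each sign of $\xi_k$. Here let $\Psi$ be the local return map along the closed trajectory. In both cases $\rho$ is a fixed point of the symplectic map $\Psi$.

Let $W'\in C_c^\infty(\Omega)$; in case (ii) we require it to vanish near the crossing. Let $XW'(\rho')$ be the time integral of $W'$ along the trajectories leading from $\rho'$ to $\Psi(\rho')$. Variation of constants in Hamilton's equations shows that, for admissible $W_i$,
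\begin{equation}\label{eq:var}
\partial_{s_i}\Psi=\pm\,d\Psi\,(H_{XW_i}),
\end{equation}
where $H_{XW_i}$ is the Hamilton vector field of $XW_i$.

We claim that if the orbit meets $\Omega$, then some admissible $XW_i$ has nonzero Hessian at $\rho$. The orbit has only finitely many points where $\xi=0$. Choose an open set $\Omega'\Subset\Omega$ that meets the orbit, and whose closure avoids these points and the crossing. Cover the part of the orbit in $\Omega'$ by a minimal finite family of compact embedded subarcs. By minimality there is a point $x_0\in\Omega'$ near which the orbit is a single smooth arc. Let $f$ vanish on this arc, with $df(x_0)\ne0$. Let $\chi\ge0$ be supported in a small rational ball containing $x_0$, with $\chi(x_0)>0$. The Hessian of $X(\chi f^2)$ at $\rho$ in a direction $v$ is
\[
2\int\chi\,\big(df(\partial_vx(t))\big)^2\,dt .
\]
Since $\xi\ne0$ at $x_0$, the map $(t,\rho')\mapsto x(t)$ is a submersion there, while $df(\dot x)=0$. So the Hessian is positive for some $v$. Approximating $\chi f^2$ by some $W_i$ proves the claim.

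Consider the set of $(s,\rho)$ for which the claim holds with a given $i$, and freeze all parameters except $s_i$. This slice is covered by the zero sets of countably many smooth maps $(s_i,\rho)\mapsto\Psi(\rho)-\rho$. By \eqref{eq:var}, at each point of the slice the corresponding map does not vanish to infinite order. So the slice is null. Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $V_1=0$. Every closed trajectory meets $\Omega$. If a line meets $\Omega$, so does the trajectory arriving along it. The other lines in $\cI$ are tangent to $\partial\Omega$, and form a null set.
\end{proof}

For central potentials put $Q(r)=r^2(1-V(r))$ and $\alpha=|\eta|$, and let $r_m$ be the largest root of $Q=\alpha^2$. When this root is simple,
\begin{equation}\label{eq:Sigma}
\Sigma(\alpha)=\pi-2\alpha\int_{r_m}^\infty\frac{dr}{r\sqrt{Q-\alpha^2}},\qquad\tau_1(\alpha)=\int_{r_m}^\infty\frac{r^2V'(r)\,dr}{\sqrt{Q-\alpha^2}} .
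\end{equation}

\begin{proposition}\label{prop:central}
In each dimension $d\ge2$ there are nontrapping central potentials for which
\textup{(a)} \eqref{R} fails, and others for which \textup{(b)} \eqref{R} holds but \eqref{D} fails.
\end{proposition}

\begin{proof}
We use Firsov's inversion \cite{F}. Let $\Sigma\in C^\infty(\RR)$ be small in $C^2$, with $1\in\supp\Sigma\subset[0,1]$. Put
\[
g(s)=\frac1\pi\int_s^\infty\frac{\Sigma(\alpha)\,d\alpha}{\sqrt{\alpha^2-s^2}},\qquad r=se^{g(s)},\qquad V(r)=1-e^{-2g(s)} .
\]
The function $g$ is smooth in $s^2$, and $s\mapsto r$ is a diffeomorphism. So $V$ is smooth on $\RR^d$ and vanishes for $r\ge1$. It is nontrapping, because $V<1$ and $Q=s^2$ has $Q'>0$ for $r>0$. By Abel's inversion formula, $\Sigma(\alpha)=-2\alpha\int_\alpha^\infty g'(s)(s^2-\alpha^2)^{-1/2}ds$. Hence \eqref{eq:Sigma} shows that $\Sigma$ is the scattering angle of $V$, and that
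\[
\tau_1(\alpha)=2\int_\alpha^\infty\frac{s^2g'(s)\,ds}{\sqrt{s^2-\alpha^2}}=-\alpha\Sigma(\alpha)-\int_\alpha^1\Sigma .
\]
In particular $\cI=\{\alpha\le1\}$.

For (a), let $\Sigma$ vanish on a subinterval of $(0,1)$. There $\kappa$ is the identity and $\tau$ is constant. So $\tau_*(d\rho|_\cP)$ has an atom and is not a Rajchman measure.

For (b), form a Cantor set $\mathcal C\subset[0,1]$ of measure $1/2$ by removing, at stage $n\ge1$, a central gap of length $4^{-n}$ from each remaining interval. Let $\Sigma=0$ on $\mathcal C$. On a gap of stage $n$, let $\Sigma$ be a rescaled copy of a fixed positive, strictly unimodal bump, with integral $\delta e^{-n^2}X$. Here $\delta$ is small, and the variables $X$ for different gaps are independent and uniform in $[1,2]$. Then $\Sigma$ is smooth and small. Up to a null set $\cP=\{\alpha\in\mathcal C\}$, and there $\tau=-\int_\alpha^1\Sigma$. It suffices to show that, almost surely, $\Theta(\lambda)=\int_{\mathcal C}e^{i\lambda\tau}d\alpha\to0$.

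Let $e^{n^2+n}\le\lambda\le e^{(n+1)^2+n+1}$, and condition on the variables of stage greater than $n$. Write $\Theta=\sum_k\Theta_k$, summing from right to left over the $2^n$ intervals left at stage $n$. Then $|\Theta_k|\le2^{-n}$. For $k\ge2$, the term $\Theta_k$ depends only on the first $k-1$ remaining variables. It depends on the last of them through a factor $\exp(-i\lambda\delta e^{-n'^2}X)$ with $n'\le n$. Its mean, given the earlier variables, is therefore $O(e^{-n}2^{-n})$. By Azuma's inequality, for large $n$ the probability that $|\Theta(\lambda)|>2/n$ is at most $4\exp(-c2^n/n^2)$. As $\Theta$ is uniformly Lipschitz, it is enough to test $ne^{(n+2)^2}$ values of $\lambda$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Scattering by a resonant well}

In this section we prove Theorem~\ref{thm:counter}, so $d=2$. We start from a harmonic well, which for special $h$ traps about $1/h$ modes at energy $1$. A very weak grating couples these modes to scattering modes, as in the guided mode resonances of optics. A second, weaker perturbation tunes each resonance. Both are supported in discs of small total radius, so that they barely affect what happens for much smaller $h$. This allows the construction to be repeated.

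Define a smooth central potential $V_\circ\le0$, with support $\{r\le2\}$, through $Q=r^2(1-V_\circ)$:
\[
Q=100r^2(2-r^2)\ \text{ on }[0,1.3],\qquad5\le Q\le60\ \text{ on }[1.3,1.5],\qquad Q=r^2(1+10e^{-1/(2-r)})\ \text{ on }[1.5,2).
\]

This potential satisfies \eqref{D}. Indeed, for $0<\alpha<2$ the root $r_m$ lies in $(0,1)$ or $(1.5,2)$, where $Q$ is analytic. It is simple except for finitely many $\alpha$, and $\alpha^2=\min_{[1.5,2]}Q$ is one of the exceptions. By \eqref{eq:Sigma}, $\Sigma$ is analytic away from the exceptional values, and by Fatou's lemma it tends to $-\infty$ at them. So it is nowhere locally constant, and it lies in $2\pi\mathbb Q$ only on a countable set.

Let $\cA=\{1.02\le r\le1.1\}$. Call a real smooth function \emph{$\delta$-sparse} if it is supported in a finite union of open discs, with centres in $\{1.04\le r\le1.08\}$, whose radii have sum less than $\delta$.

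\begin{proposition}\label{prop:step}
There are $c_0,\delta>0$ with the following property. Let $W$ be $\delta$-sparse and $j\ge1$. Then there are a $\delta$-sparse $W'$, arbitrarily close to $W$ in $C^\infty$, and $h<1/j$, such that $S_{V_\circ+W'}$ has at least $c_0/h$ eigenvalues in $\{|z+1|<1/j\}$.
\end{proposition}

We first separate variables. Let $t=\log r$, $e_n=(2\pi)^{-1/2}e^{in\theta}$, and
\[
J=[\log1.02,\log1.1],\qquad J'=[\log1.04,\log1.08].
\]
In the mode $e_n$ the equation for $V_\circ$ is $h^2y''=(n^2h^2-Q)y$. Let $y_n$ be the real solution regular at the origin, with $y_n^2+(hy_n')^2=1$ at the left end of $J$. For a large integer $N$ put
\[
h=\frac{10}{N+1},\qquad q=\lfloor10.3/h\rfloor,\qquad\cM_0=\{m\equiv N\ (\mathrm{mod}\ 2):9.5\le mh\le9.6\}.
\]
For $m\in\cM_0$, let $L^2_m\subset L^2(\cA)$ consist of the functions with only modes $n\equiv m\pmod q$. These spaces are mutually orthogonal. We have $|m-q|h\le0.8$, and $|n|h\ge10.9$ for all $n\equiv m$ other than $m$ and $m-q$. For $n=m$ and $n=m-q$, the Liouville--Green approximation \cite{O} gives, on $J$,
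\begin{equation}\label{eq:wkb}
y_n=a_n\xi_n^{-1/2}\cos\phi_n+O(h),\qquad\xi_n=(Q-n^2h^2)^{1/2},\quad h\phi_n'=\xi_n,\quad a_n\asymp1,
\end{equation}
and $hy_n'=O(1)$. Write $\psi=y_me_m$ and $v=\cE_{V_\circ}e_{m-q}$.

\begin{lemma}\label{lem:green}
The resolvent $\cR^+_{V_\circ}$, compressed to $\cA$, acts on $L^2_m$ as
\[
\epsilon_m^{-1}\la\,\cdot\,,\psi\ra\psi+G,\qquad\epsilon_m=O(h^\infty),\quad\|G\|=O(h^{-1}),
\]
where $G$ preserves each mode. Also $v=c\,h^{-1/2}y_{m-q}e_{m-q}$ with $|c|\asymp1$. For all $n\equiv m$ other than $m$ and $m-q$, we have $\|\cE_{V_\circ}e_n\|_{L^2(\cA)}=O(e^{-|n|})$. All estimates are uniform in $m$.
\end{lemma}

\begin{proof}
Let $y^+$ be a multiple of the outgoing solution, equal to $H^{(1)}_n(r/h)$ for $r\ge2$. In the mode $e_n$ the resolvent has kernel
\[
\frac{y_n(t_<)\,y^+(t_>)}{h^2\big(y_n'y^+-y_n(y^+)'\big)}
\]
with respect to $r^2dt$. By Nicholson's formula \cite[\S13.73]{W}, $|y^+|^2$ is decreasing for $r\ge2$.

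Let $|n|h\ge10.9$. Then $n^2h^2-Q\ge18$ for $r\le2$. Multiply the equation by the conjugate of the solution and integrate over $r\le2$. The real part of the boundary term has the favourable sign, so the resolvent is $O(1)$ on $L^2(\{r\le2\})$. There $\cF^*e_n$ has modulus $O(h^{-1}|J_n(r/h)|)$, and $|J_n(r/h)|\le(e/10.9)^{|n|}$. This gives the bound on $\cE_{V_\circ}e_n$.

Let $n=m-q$. Then $Q-n^2h^2\ge0.36$ for $r\ge1$, and there we may take $y^+=\xi_n^{-1/2}(e^{i\phi}+O(h))$ with $h\phi'=\xi_n$, with the corresponding estimate for $h(y^+)'$. So the denominator of the kernel has modulus $\asymp h$, and the kernel is $O(h^{-1})$. Its imaginary part is $y_n(t)y_n(t')$ times a constant $\asymp h^{-1}$. Now \eqref{eq:stone} gives the form of $v$.

Let $n=m$, and normalize $y^+$ in the same way as $y_m$. Let $t_+$ be the root of $Q=m^2h^2$ with $1.1<r<1.2$. For $r\le1.3$ the operator is $h^2\Delta+100r^2-200$. By the choice of $h$ and $m$, the function $y_m$ agrees there with an eigenfunction of this oscillator. For a solution $y$, the function $|y|^2$ is convex where $Q\le m^2h^2$. It follows that $|y_m|^2$ and $|y^+|^2$ both decrease on $[t_+,\log1.3]$. Between $J$ and $t_+$ we have $Q'<0$, so
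\[
I=|hy'|^2+(Q-m^2h^2+h)|y|^2\quad\text{satisfies}\quad I'\le h^{-1/2}I .
\]
Hence both solutions are $O(e^{Ch^{-1/2}})$ on $[t_+,\log1.3]$. For $1.2\le r\le1.3$ we have $(|y|^2)''\ge h^{-2}|y|^2$. By the maximum principle, both solutions and their derivatives are $O(e^{-c/h})$ at $r=1.25$. So is their Wronskian. Thus $y^+=\mathfrak ay_m+\mathfrak b\tilde y$, where $\tilde y$ is real, $h(y_m'\tilde y-y_m\tilde y')=1$, $\tilde y=O(1)$ on $J$, $|\mathfrak a|\asymp1$ and $\mathfrak b=O(e^{-c/h})$. The kernel is then
\[
\frac{\mathfrak a}{h\mathfrak b}\,y_m(t)y_m(t')+h^{-1}y_m(t_<)\tilde y(t_>).\qedhere
\]
\end{proof}

The next two lemmas will control the effect of the given perturbation $W$.

\begin{lemma}\label{lem:disc}
Let $D\subset D'\subset\cA$ be concentric discs of fixed radii $\varrho\le0.01$ and $3\varrho/2$, and let $(h^2\Delta+V_\circ-1)u=g$ in $D'$. Suppose that the Fourier coefficients of order $|n|\le20\varrho/h$ of $u$ and $\partial_\nu u$ on $\partial D$ vanish. Then
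\[
\|u\|_{L^2(D)}\le C_\varrho h^{-1}\|g\|_{L^2(D')}+O(h^\infty)\|u\|_{L^2(D')} .
\]
\end{lemma}

\begin{proof}
Use polar coordinates about the centre of $D$. Let $\Theta$ be a smooth angular Fourier multiplier, equal to $0$ for $|n|h\le15\varrho$ and to $1$ for $|n|h\ge20\varrho$. Since $1-V_\circ\le100$ on $\cA$, the operator is semiclassically elliptic on the support of $\Theta$, near $\partial D$. So the $H^2_h$ norm of $\Theta u$ near $\partial D$ is at most $C\|g\|+O(h^\infty)\|u\|_{L^2(D')}$. The functions $u$ and $\Theta u$ have the same Cauchy data on $\partial D$. Hence $b=\int_{\partial D}(|u|^2+|h\nabla u|^2)$ satisfies
\[
b^{1/2}\le Ch^{-1/2}\|g\|+O(h^\infty)\|u\|_{L^2(D')} .
\]
Let $X$ be the radial dilation field about the centre. Multiplying the equation by $X\bar u$ and by $\bar u$ and integrating over $D$ gives, in dimension two,
\[
\int_D\big(2(1-V_\circ)-XV_\circ\big)|u|^2\le Cb+2\|g\|\,\|Xu\|_{L^2(D)},\qquad\|h\nabla u\|_{L^2(D)}^2\le C\big(\|u\|_{L^2(D)}^2+\|g\|^2+b\big).
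\]
The weight on the left is at least $150$, and the lemma follows.
\end{proof}

\begin{lemma}[Spectral averaging, cf.\ \cite{CH}]\label{lem:avg}
For real $V,\chi\in C_c^\infty$ and $g\in L^2$,
\[
\int_\RR\|\cE_{V+s\chi^2}^*\chi g\|^2\,ds\le\|g\|^2 .
\]
\end{lemma}

\begin{proof}
For $\epsilon>0$ and $\im s\le0$, let $u=(P+s\chi^2-1-i\epsilon)^{-1}\chi g$ and $F(s)=\la\chi u,g\ra$. Then $\im F\ge|\im s|\,\|\chi u\|^2$, whence $|F|\le\|g\|^2/|\im s|$. Since $\im F$ is a nonnegative harmonic function,
\[
\frac1\pi\int_\RR\frac{y\,\im F(s)}{s^2+y^2}\,ds\le\im F(-iy)\le\frac{\|g\|^2}y .
\]
Letting $y\to\infty$ gives $\int_\RR\im F\le\pi\|g\|^2$. Now let $\epsilon\to0$, and use Fatou's lemma and \eqref{eq:stone}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
In this proof the exponents in $h^{-C}$ are absolute constants, and $h$ is small in terms of all the other data.

\smallskip\noindent\textit{Step 1: the grating.}
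Let $\cM_1$ consist of every $L$-th element of $\cM_0$, where $L$ is an absolute constant fixed in Step 2. By \eqref{eq:wkb}, the set of $t\in J'$ where $|y_my_{m-q}|<h^{1/4}$ has measure $o(1)$, uniformly in $m$. So there is $t_*\in J'$ such that $|y_my_{m-q}|(t_*)\ge h^{1/4}$ for all $m$ in a set $\cM$ containing at least half of $\cM_1$. Thus $|\cM|\ge2c_0/h$ with an absolute $c_0>0$. We put $\delta=\min(c_0/250,\,0.005)$.

Fix $b\in C_c^\infty(-1,1)$ with $b\ge0$ and $\int b=1$. Let $b_h(s)=h^{-6}b(h^{-6}s)$, and define on the circle
\[
\sigma_\pm(\theta)=\frac\pi q\sum_{a=1}^{2q}(\pm1)^ab_h(\theta-\pi a/q).
\]
Both functions have period $2\pi/q$. The mean of $\sigma_+$ is $1$. The mean of $\sigma_-$ is $0$, and its $q$-th Fourier coefficient is $1+o(1)$. Put
\[
w_1=r^{-2}b_h(t-t_*)\,\sigma_-(\theta),\qquad\Lambda_m=\la w_1v,\psi\ra,\qquad\Gamma_m=\la Gw_1\psi,w_1\psi\ra .
\]
By Lemma~\ref{lem:green}, $1\le|\Lambda_m|\le h^{-C}$ for $m\in\cM$, and $|\Gamma_m|\le h^{-C}$. The function $w_1\psi$ has no component in the mode $e_m$. Hence $\la w_1\psi,\psi\ra=0$, and \eqref{eq:stone} and Lemma~\ref{lem:green} give
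\[
\im\Gamma_m=\pi|\Lambda_m|^2+O(h^\infty).
\]

\smallskip\noindent\textit{Step 2: tuning.}
Let $e^{i\beta_m}$ be the eigenvalue of $S_{V_\circ}$ on $e_{m-q}$. For $m\in\cM$ choose a real $X_m$, with $|X_m|\le1/h$, such that
\begin{equation}\label{eq:X}
e^{i\beta_m}\frac{X_m+i}{X_m-i}=-1+O(h).
\end{equation}
Put $A_m=\re\Gamma_m+\pi|\Lambda_m|^2X_m$ for $m\in\cM$, and $A_m=0$ for the other $m\in\cM_1$. We seek a real $w_0$ with $\la w_0\psi,\psi\ra=A_m$ for all $m\in\cM_1$, in the form
\[
w_0=r^{-2}\sigma_+(\theta)\sum_{s\in h^3\mathbb Z}h^3\,b_h(t-s)\,\chi_0(s)\sum_{n\in\cM_1}x_n\cos2\phi_n(s).
\]
Here $\chi_0\ge0$ is a fixed nonzero smooth function supported in $J'$. The sum over $s$ is a Riemann sum. By \eqref{eq:wkb} and nonstationary phase, the matrix of this linear system for $(x_n)$ has entries
\[
\int\chi_0\,y_m^2\cos2\phi_n\,dt+O(h)=\frac{a_m^2}4\int\chi_0\,\xi_m^{-1}\cos2(\phi_m-\phi_n)\,dt+O(h).
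\]
The diagonal entries are bounded below. We have $\phi_m'-\phi_n'=(n-m)(m+n)h/(\xi_m+\xi_n)$. So two integrations by parts bound the other entries by $C|m-n|^{-2}+Ch$. Their sum along a row is $O(1/L)$. For large $L$ the matrix therefore has a bounded inverse on $\ell^\infty$. Thus $w_0$ exists, and the $C^l$ norms of $w_0$ and $w_1$ are $O(h^{-C-6l})$ for each $l$.

Let $\lambda=h^k$, with $k$ large and fixed, and put $w=\lambda w_1+\lambda^2w_0$. By the choice of $k$ and $h$, we can make $w$ arbitrarily small in any given $C^l$ norm. It is supported in $O(h^{-4})$ discs of radius $O(h^6)$, centred in $\{1.04\le r\le1.08\}$.

\smallskip\noindent\textit{Step 3: the eigenvalues for $V_\circ+w$.}
Let $m\in\cM$ and $u=\cE_{V_\circ+w}e_{m-q}$. Since $w$ is invariant under rotation by $2\pi/q$, the restriction of $u$ to $\cA$ lies in $L^2_m$. By \eqref{eq:two} and Lemma~\ref{lem:green}, there is a number $Z$ with
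\[
u=v+Z\psi-Gwu,\qquad\epsilon_mZ=-\la wu,\psi\ra .
\]
Let $T=w(1+Gw)^{-1}=w-wGw+O(\lambda^3h^{-C})$, so that $wu=T(v+Z\psi)$. Then
\[
\la T\psi,\psi\ra=\lambda^2(A_m-\Gamma_m)+O(\lambda^3h^{-C}),\qquad A_m-\Gamma_m=\pi|\Lambda_m|^2(X_m-i)+O(h^\infty),
\]
while $\la Tv,\psi\ra=\lambda\Lambda_m+O(\lambda^2h^{-C})$ and $\la T\psi,v\ra=\lambda\overline{\Lambda_m}+O(\lambda^2h^{-C})$. Consequently
\[
Z=-\frac1\lambda\Big(\frac{\Lambda_m}{A_m-\Gamma_m}+O(\lambda h^{-C})\Big),\qquad\la wu,v\ra=-\frac1{\pi(X_m-i)}+O(\lambda h^{-C}).
\]
Now \eqref{eq:two} and \eqref{eq:X} give
\[
\la S_{V_\circ+w}e_{m-q},e_{m-q}\ra=e^{i\beta_m}\big(1-2\pi i\la wu,v\ra\big)=-1+O(h).
\]
By unitarity, $\|(S_{V_\circ+w}+1)e_{m-q}\|=O(h^{1/2})$. Let $F$ be the span of the $e_{m-q}$, $m\in\cM$, and put $u_f=\cE_{V_\circ+w}f$. Different residue classes modulo $q$ are orthogonal, so for $f\in F$,
\begin{equation}\label{eq:F}
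\|(S_{V_\circ+w}+1)f\|\le Ch^{1/2}\|f\|,\qquad\|u_f\|_{L^2(\cA)}\le\lambda^{-1}h^{-C}\|f\| .
\end{equation}

\smallskip\noindent\textit{Step 4: restoring $W$.}
Let $W$ be supported in the discs $D_i$, of radii $\varrho_i$ with $\sum\varrho_i<\delta$. Impose on $u_f$ the vanishing conditions of Lemma~\ref{lem:disc} on the concentric circles of radii $2\varrho_i$ and $\varrho_i$. These are at most $250\delta/h$ linear conditions. They define a subspace $F'\subset F$ with $\dim F'\ge c_0/h$. Apply the lemma with $g=-wu_f$, first for radius $2\varrho_i$ and then for radius $\varrho_i$. Each application gains a factor $\lambda h^{-C}$. By \eqref{eq:F},
\begin{equation}\label{eq:vanish}
\|u_f\|_{L^2(\bigcup D_i)}\le\lambda h^{-C}\|f\|\qquad(f\in F').
\end{equation}
Choose $\chi\in C_c^\infty(\bigcup D_i)$ with $0\le\chi\le1$ and $\chi=1$ on $\supp W$. Let $V_s=V_\circ+w+W+s\chi^2$. By \eqref{eq:two},
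\[
\|(S_{V_s}-S_{V_\circ+w})f\|=2\pi\|\cE_{V_s}^*\chi\,(W+s\chi)u_f\| .
\]
Apply Lemma~\ref{lem:avg} to $g=Wu_f$ and $g=\chi u_f$, and sum over an orthonormal basis of $F'$. With \eqref{eq:vanish} this gives
\[
\int_0^h\big\|(S_{V_s}-S_{V_\circ+w})|_{F'}\big\|_{\rm HS}^2\,ds\le\lambda^2h^{-C}.
\]
Hence, for some $s\in(0,h)$, we have $\|(S_{V_s}+1)f\|\le Ch^{1/2}\|f\|$ for all $f\in F'$. By the spectral theorem, $S_{V_s}$ has at least $c_0/h$ eigenvalues within $Ch^{1/2}$ of $-1$. Take $W'=W+w+s\chi^2$. It is $\delta$-sparse, since the new radii have sum $O(h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $Y_j(V)$ be the set of lines with $|\eta|\le2$ that have period at most $j$, and whose trajectories each spend time at most $j$ in $\{r<3\}$. As in Proposition~\ref{prop:generic}, $\Vol Y_j(V)$ is upper semicontinuous in $V$.

Fix a complete metric on the space of smooth real functions supported in $\cA$. We construct nested closed balls $\mathcal B_j\subset\{\|W\|_\infty\le1\}$, with $\delta$-sparse centres and radii tending to zero, and numbers $h_j<1/j$. For all $W\in\mathcal B_j$ they will satisfy:

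(a) at $h=h_j$, the operator $S_{V_\circ+W}$ has at least $c_0/h_j$ eigenvalues in $\{|z+1|<1/j\}$;

(b) $\Vol Y_j(V_\circ+W)<1/j$.

Start with a small ball centred at $0$. Proposition~\ref{prop:step}, applied to the centre of $\mathcal B_{j-1}$, gives a $\delta$-sparse $W'$ in the interior of $\mathcal B_{j-1}$ satisfying (a). By \eqref{eq:two}, $S$ is norm continuous in the potential for fixed $h$, so (a) holds near $W'$ too. Let $\Omega$ be the union of the discs supporting $W'$. By Proposition~\ref{prop:generic}, after an arbitrarily small perturbation in $\cV_\Omega$ the periodic points whose orbit meets $\Omega$ form a null set. The other periodic points are periodic for $V_\circ$, and also form a null set in $\{|\eta|\le2\}$. The perturbed function is still $\delta$-sparse, since the discs may be enlarged slightly. We take it as the centre of $\mathcal B_j$. By semicontinuity, (b) holds if the radius is small.

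Let $W$ be the common point of the balls, and let $V=V_\circ+W$. Then $V\le0$, and $\supp V=\{r\le2\}$. The sets $Y_j(V)$ increase to $\cP$, so (b) gives \eqref{D}. Property (a) is the assertion of the theorem.
\end{proof}

\end{document}
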